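\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\T{\mathbb T}
\def\PP{\mathcal P}
\def\YY{\mathcal Y}
\def\II{\mathcal I}
\def\EE{\mathcal E}
\def\b{\beta}
\def\g{\gamma}
\def\k{\kappa}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\La{\Lambda}
\def\w{\wedge}
\def\dd{\,\mathrm d}
\def\one{\mathbf 1}
\def\Var{\mathsf{Var}}
\def\dego{D_{\mathsf{out}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}

\title{On the limit laws of Betti numbers in\\ age-dependent random connection models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
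\maketitle

\begin{abstract}
We study the Betti numbers of the clique complex of the one-dimensional age-dependent random connection model, whose degree distribution has tail index $1/\g$.
Hirsch and Juh\'asz proved a central limit theorem for $\g<1/4$ and conjectured a $1/\g$-stable limit for $\g>1/2$.
We find a nondegenerate limit law for every Betti number and all values of the model parameters.
For $\g>1/2$, the $q$th Betti number, centered and divided by $n^\g$, converges to a constant $\k_q$ times a totally skewed $1/\g$-stable variable.
This proves the conjecture whenever $\k_q\ne0$, which we verify for $q=0$, for every $q$ in sparse networks, and for $q=1$ in dense networks.
However, for every $\g$ the constant $\k_1$ changes sign as the edge density grows, and at its zeros the conjecture is false.
If $\k_q=0$, then the limit is normal up to $\g=2/3$ and stable with index $2/\g-1$ beyond that value.
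\end{abstract}

{\small\textbf{\textit{MSC Classification:}} 60D05, 60G55, 60F05}

\section{Introduction}\label{sec:int}

Many complex networks contain hubs and are at the same time strongly clustered.
The \emph{age-dependent random connection model (ADRCM)} of Gracar, Grauer, L\"uchtrath and M\"orters~\cite{gglm} obtains both features from one rule: vertices have a location and a birth time, and old vertices connect over long distances.
The model has an edge-density parameter $\b>0$ and a parameter $\g\in(0,1)$, and its degree distribution has tail index $1/\g$.

Hirsch and Juh\'asz~\cite{hj} studied the clique complex of the ADRCM as a model for higher-order networks and proposed its Betti numbers as test statistics.
Using the central limit theorem (CLT) of Penrose and Yukich~\cite{py}, they showed that the Betti numbers are asymptotically normal if $\g<1/4$~\cite[Theorem 2]{hj}.
The values of $\g$ that they use for collaboration data lie between $0.50$ and $0.72$.
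For $\g>1/2$ they conjectured a stable limit of index $1/\g$, and their tests for the first Betti number take this law to have skewness $-1$.

Since then, subgraph counts have been understood on both sides of $\g=1/2$.
Clique counts have stable limits for $\g>1/2$ by work of Hirsch and Owada~\cite{ho}, and normal limits for $\g<1/2$ by work of Hirsch, Lachi\`eze-Rey and Owada~\cite{hlo}.
In hyperbolic random graphs, Hirsch, Owada and Tong~\cite{hot} obtained stable limits for stars and cliques, and earlier Fountoulakis and Yukich~\cite{fy} had shown that the CLT can fail for isolated vertices.
For Betti numbers, Trinh~\cite{trinh} and Can and Trinh~\cite{ct} developed CLTs that need only $2+\e$ moments of the add-one cost, and Pabst~\cite{pabst} treated marked random connection models.
In the ADRCM, the degree has $2+\e$ moments precisely if $\g<1/2$, so normality in that range is to be expected from these works.
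We know of no limit law for a Betti number of the ADRCM with $\g\ge1/2$.
The difficulty is that Betti numbers are neither local nor monotone, and that a hub both fills holes and creates them.

This paper makes three contributions.
\begin{enumerate}
\item We prove normal limits for $\g\le1/2$ and a $1/\g$-stable limit for $\g>1/2$. For $\g\ge1/2$ the limit carries a factor $\k_q$, the net effect of a hub on the $q$th Betti number.
\item We show that $\k_0<0$, that $\k_q>0$ for all $q\ge1$ if $\b$ is small, and that $\k_1<0$ if $\b$ is large. Hence the skewness of the limit depends on $\b$, and for every $\g$ there is a $\b$ with $\k_1=0$.
\item We determine the fluctuations that remain when the effect of single hubs is subtracted. They undergo a second phase transition at $\g=2/3$. This gives a nondegenerate limit also when $\k_q=0$, and disproves the conjecture in that case.
\end{enumerate}

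The proofs reveal the vertices from the oldest to the youngest and use the martingale representation of Last and Penrose~\cite{lp}.
We then only need the \emph{expected} effect of a new vertex, given the older ones.
To compute it, we cut the complex along vertex sets of logarithmic size, and observe that on each piece several hubs act like the strongest one among them.
The use of simplex counts and Mayer--Vietoris sequences to control Betti numbers of geometric complexes follows Yogeshwaran, Subag and Adler~\cite{ysa}.

Section~\ref{sec:mod} states the results.
Section~\ref{sec:prof} constructs the function from which all limits are built, Sections~\ref{sec:lim} and~\ref{sec:cost} prove the limit theorems, and Section~\ref{sec:sign} determines the sign of $\k_q$.
Section~\ref{sec:conc} lists what remains open.

\section{Model and main results}\label{sec:mod}

We work in the setting of~\cite{hj}.
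Fix $\b>0$ and $0<\g<1$, and let $\PP$ be a unit-intensity Poisson process on $\T:=\R\times(0,1]$.
A point $p=(x,u)$ has \emph{location} $x$ and \emph{mark} $u$, and points with smaller marks are \emph{older}.
Two points $(x,u)$ and $(y,v)$ with $u\le v$ are adjacent if
\[|x-y|\le\tfrac\b2u^{-\g}v^{\g-1}.\]
For $\vp\subseteq\T$, let $G(\vp)$ be the clique complex of this graph on $\vp$.
We write $\b_q(\cdot)$ for the $q$th Betti number over a fixed field, and put
\[W_n:=[0,n]\times(0,1],\qquad\PP_n:=\PP\cap W_n,\qquad\b_{n,q}:=\b_q(G(\PP_n)),\qquad n\ge1.\]

\subsection{The effect of a hub}

The \emph{reach} of $p=(x,u)$ at the location $y$ is
\[s_p(y):=1\w\Big(\frac{\b u^{-\g}}{2|x-y|}\Big)^{1/(1-\g)}.\]
A younger point $(y,v)$ is adjacent to $p$ if and only if $v\le s_p(y)$.
For finite $\vp$ we put $s_\vp:=\max_{p\in\vp}s_p$, with $s_\emptyset:=0$.
If $u$ is small, then $s_p$ varies slowly, so that locally $p$ is joined to all points below a certain mark.
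We therefore let $G^s(\vp)$ be the clique complex obtained by adding to $\vp$ one extra vertex, adjacent to all points with mark at most $s$.

\begin{proposition}[Hub profile]\label{pr:prof}
Let $q\ge0$. For $s\in[0,1]$, the limit $b_q(s):=\lim_{n\to\infty}n^{-1}\E[\b_q(G^s(\PP_n))]$ exists.
It is continuous in $\b$, and Lipschitz in $s$ with a constant that is locally bounded in $\b$.
Moreover, $b_q(1)=0<b_q(0)$.
\end{proposition}

Put $h_q(s):=b_q(s)-b_q(0)$ and $o:=(0,1)$. The \emph{hub coefficient} is
\begin{equation}\label{eq:kappa}
\k_q:=\int_\R h_q(s_o(y))\dd y=\b h_q(1)+\b(1-\g)\int_0^1h_q(s)s^{\g-2}\dd s.
\end{equation}
The integrals converge since $h_q$ is Lipschitz and $h_q(0)=0$.

\subsection{Central and stable limit theorems}

Throughout, $g(z):=e^{iz}-1-iz$, the variable $\mathcal N$ is standard normal, and $\Rightarrow$ denotes convergence in distribution as $n\to\infty$.
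For $\g>1/2$, let $\mathcal S$ be the centered $1/\g$-stable variable with skewness $+1$ given by
$\E[e^{i\theta\mathcal S}]=\exp\big(\int_0^\infty g(\theta t^{-\g})\dd t\big)$.

\begin{theorem}[Limit laws for the Betti numbers]\label{thm:main}
Let $q\ge0$ and $\b>0$.
\begin{enumerate}
\item If $\g<1/2$, then $n^{-1}\Var(\b_{n,q})\to\sigma^2\in(0,\infty)$ and $n^{-1/2}(\b_{n,q}-\E[\b_{n,q}])\Rightarrow\sigma\mathcal N$.
\item If $\g=1/2$, then $(n\log n)^{-1/2}(\b_{n,q}-\E[\b_{n,q}])\Rightarrow\k_q\mathcal N$.
\item If $\g>1/2$, then $n^{-\g}(\b_{n,q}-\E[\b_{n,q}])\Rightarrow\k_q\mathcal S$.
\end{enumerate}
In (b) and (c), the convergence holds jointly for finitely many $q$, with the same $\mathcal N$ or $\mathcal S$.
\end{theorem}

The skewness of the limit in (c) is the sign of $\k_q$.

\begin{theorem}[Sign of the hub coefficient]\label{thm:sign}
Fix $\g\in(0,1)$.
\begin{enumerate}
\item $\k_0<0$ for all $\b>0$.
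\item For each $q\ge1$, we have $\k_q>0$ for all sufficiently small $\b$.
\item $\k_1<0$ for all sufficiently large $\b$.
\item Each $\k_q$ is continuous in $\b$. In particular, $\k_1=0$ for some $\b>0$.
\end{enumerate}
\end{theorem}

\subsection{Second-order limit theorems}

To cover the zeros of $\k_q$, we subtract the effect of the individual hubs and consider
\[R_n:=\b_{n,q}-\k_q\sum_{(X,U)\in\PP_n}U^{-\g}.\]
The interaction of two hubs and the effect of the boundary are described by
\[\psi(r):=-\int_\R h_q\big(s_o(y)\w s_r(y)\big)\dd y\quad(r\in\T),\qquad
\tau:=\frac{2\g}{(2\g-1)(1-\g)}\int_0^\infty h_q(s_o(t))\,t^{1/\g-1}\dd t.\]
The last integral converges for $\g>1/2$. For $\g=1/2$ we put $\tau:=0$.

\begin{theorem}[Second-order limit laws]\label{thm:sec}
Let $q\ge0$ and $\b>0$.
\begin{enumerate}
\item If $1/2\le\g<2/3$, then $n^{-1/2}(R_n-\E[R_n])\Rightarrow\sigma\mathcal N$ for some $\sigma\in(0,\infty)$.
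\item If $\g=2/3$, then $(n\log n)^{-1/2}(R_n-\E[R_n])\Rightarrow\sigma\mathcal N$, where $\sigma^2=\frac34\int_\T\psi(r)^2\dd r\in(0,\infty)$.
\item If $\g>2/3$, then $n^{-\g/(2-\g)}\big(R_n-\E[R_n]-\tau n^{2-1/\g}\big)\Rightarrow\mathcal S'$. Here $\mathcal S'$ is a nondegenerate stable variable of index $2/\g-1$, given by
\[\E[e^{i\theta\mathcal S'}]=\exp\Big(\int_0^\infty\int_\T g\big(\theta t^{-\g}\psi(r)\big)\dd r\;t^{1-\g}\dd t\Big).\]
\end{enumerate}
\end{theorem}

The limit $\mathcal S'$ is produced by pairs of hubs with many common neighbors.
Accordingly, its index is the tail index of the edge degree found in~\cite[Theorem 1]{hj}.
The shift $\tau n^{2-1/\g}$ comes from hubs whose neighborhood is comparable to the window, which affect the expectation but are rarely present.

Since $R_n=\b_{n,q}$ if $\k_q=0$, Theorems~\ref{thm:main} and~\ref{thm:sec} give the scale and a nondegenerate limit of $\b_{n,q}$ in all cases:
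\begin{center}
\begin{tabular}{|l|l|l|}\hline
&$\k_q\ne0$&$\k_q=0$\\\hline
$\g<1/2$&$\sqrt n$, normal&$\sqrt n$, normal\\
$\g=1/2$&$\sqrt{n\log n}$, normal&$\sqrt n$, normal\\
$1/2<\g<2/3$&$n^\g$, $1/\g$-stable&$\sqrt n$, normal\\
$\g=2/3$&$n^\g$, $1/\g$-stable&$\sqrt{n\log n}$, normal\\
$\g>2/3$&$n^\g$, $1/\g$-stable&$n^{\g/(2-\g)}$, $(2/\g-1)$-stable\\\hline
\end{tabular}
\end{center}
By Theorem~\ref{thm:sign}, every entry of this table occurs for $q=1$.

\section{Proof of Proposition~\ref{pr:prof} -- the hub profile}\label{sec:prof}

We fix $q$ and, until Section~\ref{sec:sign}, write $b,h,\k$ for $b_q,h_q,\k_q$.
Constants $C$ depend only on $q,\b,\g$ and are locally bounded in $\b$.
We use the Mecke formula~\cite[Theorem 4.4]{lpbook} freely.
A simplex is \emph{relevant} if its dimension is $q$ or $q+1$.
For complexes $L\subseteq K$, let $\rk_j(L,K)$ and $\nul_j(L,K)$ be the rank and the nullity of $H_j(L)\to H_j(K)$, and put $\nul_{-1}:=1$.
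We begin with three standard facts.

\begin{lemma}[Modifying a complex]\label{lem:top}
Let $K,K'$ be finite simplicial complexes.
\begin{enumerate}
\item $|\b_q(K)-\b_q(K')|$ is at most the number of relevant simplices that lie in exactly one of $K,K'$.
\item If $K\cap K'$ has at most $k$ vertices, then $|\b_q(K\cup K')-\b_q(K)-\b_q(K')|\le(k+1)^{q+1}$.
\item Adding to $K$ a new vertex with link $L\subseteq K$ changes $\b_q$ by $\nul_{q-1}(L,K)-\rk_q(L,K)$. If $L$ is a cone, this is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), build $K$ and $K'$ from $K\cap K'$ one simplex at a time. Only relevant simplices change $\b_q$, each by at most one.
For (b), the Mayer--Vietoris sequence bounds the left-hand side by $\b_q(K\cap K')+\b_{q-1}(K\cap K')$.
For (c), the reduced homology of the new complex is $H_*(K,L)$, and we apply the exact sequence of the pair.
\end{proof}

Next, we count simplices by their youngest vertex, as in~\cite{hj}.
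The number $\dego(p)$ of older neighbors of $p=(x,u)$ in $\PP$ is Poisson with mean $\b/(1-\g)$.
The set $M(p)\subseteq\T$ of younger points adjacent to $p$ has area $\b(u^{-\g}-1)/\g$.
Suppose that we add $k$ vertices to a part of $\PP$, give them arbitrary edges, and regard them as the oldest vertices.
Then a Poisson point $P$ is the youngest vertex of at most $(1+k+\dego(P))^{q+1}$ relevant simplices.
Hence, for every Borel set $B\subseteq\T$,
\begin{equation}\label{eq:count}
\E\big[\#\{\text{relevant simplices whose youngest vertex is a Poisson point in }B\}\big]\le C(1+k)^{q+1}|B|.
\end{equation}
Let $\Delta(p)$ be the number of relevant simplices of $G^1(\PP\cup\{p\})$ that contain $p$.
It is at most $(2+\dego(p))^{q+1}+\sum_{P\in\PP\cap M(p)}(3+\dego(P))^{q+1}$.
By the Mecke formula and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mom}
\E[\Delta(p)^2]\le C(1+|M(p)|)^2\le Cu^{-2\g}.
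\end{equation}

We will also use that the \emph{scalings} $(x,u)\mapsto(x/\lambda,\lambda u)$ preserve area and adjacency.
The next lemma shows that holes of every dimension occur, although the locations lie on a line.
The \emph{octahedral $q$-sphere} is the clique complex of the complete graph on $2q+2$ vertices with a perfect matching removed.

\begin{lemma}[Octahedral spheres]\label{lem:oct}
For $q\ge1$, there is a nonempty open set of configurations $\vp$ of $2q+2$ points with distinct marks such that $G(\vp)$ is an octahedral $q$-sphere.
\end{lemma}
\begin{proof}
Fix $0<u<v<1$ and put $a:=u^{-\g}$, $a':=v^{\g-1}$. For small $\e>0$ and $0\le i,j\le q$, define $(x_i,u_i)$ and $(y_j,v_j)$ by $u_i^{-\g}=a+\e i$, $v_j^{\g-1}=a'-\e j$ and
\[x_i=-\tfrac\b2\big(aa'+\e ia'-\e^2i^2/2\big),\qquad y_j=\tfrac\b2\big(-\e ja-\e^2j^2/2+\e^2/4\big).\]
Each of the two families is a clique, since its locations are within $O(\e)$ of each other. Moreover,
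\[\tfrac\b2u_i^{-\g}v_j^{\g-1}-|x_i-y_j|=\tfrac\b2\e^2\big((i-j)^2/2-1/4\big)\]
is negative for $i=j$ and positive otherwise. All inequalities are strict.
\end{proof}

Finally, we describe how to cut the complex.
Fix $u\in(0,1)$, put $\La:=1+\log(1/u)$, and call a point \emph{young} if its mark exceeds $u$.
The \emph{shadow} of $(y,v)$ is the interval $[y-\b/(2v),y+\b/(2v)]$.
It contains the locations of all younger neighbors of $(y,v)$, so adjacent points have intersecting shadows.
For a compact interval $I$, let $\YY[I]$ be the set of young points of $\PP$ whose shadow meets $I$.
The size of $\YY[z]:=\YY[\{z\}]$ is Poisson with mean $\b\log(1/u)$.
If $I=[z',z]$ and $I'=[z,z'']$, then
\begin{equation}\label{eq:sep}
\YY[I]\cap\YY[I']=\YY[z],\quad\text{and no edge joins }\YY[I]\setminus\YY[z]\text{ to }\YY[I']\setminus\YY[z].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:prof}]
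Put $f_u(\ell,s):=\E[\b_q(G^s(\YY[0,\ell]))]$. By~\eqref{eq:sep} and Lemma~\ref{lem:top}(b),
\[|f_u(\ell+\ell',s)-f_u(\ell,s)-f_u(\ell',s)|\le C\La^{q+1}.\]
As $f_u$ is locally bounded, Fekete's lemma gives a number $b^{(u)}(s)$ with $|f_u(\ell,s)-\ell b^{(u)}(s)|\le C\La^{q+1}$ for all $\ell>0$.
A simplex that lies in exactly one of $G^s(\PP_n)$ and $G^s(\YY[0,n])$ contains a point of $\PP_n$ with mark at most $u$, or a point of $\YY[0]\cup\YY[n]$.
By~\eqref{eq:mom} and the Mecke formula, the expected number of such relevant simplices is at most $Cnu^{1-\g}+Cu^{-\g}$.
Thus all limit points of $n^{-1}\E[\b_q(G^s(\PP_n))]$ are within $Cu^{1-\g}$ of $b^{(u)}(s)$.
Since $u$ is arbitrary, the limit $b(s)$ exists, and
\begin{equation}\label{eq:rate}
|f_u(\ell,s)-\ell b(s)|\le C(\La^{q+1}+\ell u^{1-\g}).
\end{equation}
By dominated convergence, $f_u(\ell,s)$ is continuous in $\b$. By~\eqref{eq:rate}, so is $b(s)$.

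For $s<s'$, every simplex of $G^{s'}(\PP_n)\setminus G^s(\PP_n)$ has its youngest vertex in $[0,n]\times(s,s']$. Hence~\eqref{eq:count} gives $|b(s')-b(s)|\le C(s'-s)$.
Since $G^1(\PP_n)$ is a cone, $b(1)=0$.
The neighborhood of each point has finite area, so by the Mecke formula, isolated vertices and components as in Lemma~\ref{lem:oct} have positive intensity. Thus $b(0)>0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sec} -- limit laws}\label{sec:lim}

Throughout, $p=(x,u)$, and $\PP^{<u}$, $\PP_n^{<u}$ consist of the points of $\PP$, $\PP_n$ with mark less than $u$.
A random field $\xi(p)$ is \emph{predictable} if it is a measurable function of $(p,\PP^{<u})$.
If it is integrable on $W_n$, we put $\II_n(\xi):=\sum_{P\in\PP_n}\xi(P)-\int_{W_n}\xi(p)\dd p$. Then
\begin{equation}\label{eq:iso}
\E|\II_n(\xi)|\le2\int_{W_n}\E|\xi(p)|\dd p,\qquad\E|\II_n(\xi)|^2=\int_{W_n}\E|\xi(p)|^2\dd p,
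\end{equation}
the latter whenever its right-hand side is finite.
The martingale representation theorem~\cite{lp} states that a square-integrable functional satisfies $F(\PP_n)-\E[F(\PP_n)]=\II_n(\xi)$ with $\xi(p)=\E[F(\PP_n\cup\{p\})-F(\PP_n)\mid\PP^{<u}]$.
Since $\b_{n,q}\le|\PP_n|^{q+1}$, we obtain
\[\b_{n,q}-\E[\b_{n,q}]=\II_n(m_n),\qquad m_n(p):=\E\big[\b_q(G(\PP_n\cup\{p\}))-\b_{n,q}\;\big|\;\PP^{<u}\big].\]
The main step is the following expansion of $m_n$. Put
\[e_n(p):=\int_{\R\setminus[0,n]}h(s_p(y))\dd y,\qquad Y_n(p):=-\int_0^nh\big(s_p(y)\w s_{\PP_n^{<u}}(y)\big)\dd y.\]

\begin{proposition}[Conditional add-one cost]\label{pr:cost}
Let $\g\ge1/2$. There is $\zeta<\max\{1/2,\g/(2-\g)\}$ such that, for all $n\ge1$ and $p\in W_n$,
\[m_n(p)=\k u^{-\g}-e_n(p)+Y_n(p)+\EE_n(p)\qquad\text{with}\qquad\E[\EE_n(p)^2]\le Cu^{-2\zeta}.\]
\end{proposition}

We postpone its proof to Section~\ref{sec:cost} and first derive the theorems. For $\g\ge1/2$, the proposition gives
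\begin{equation}\label{eq:dec}
R_n-\E[R_n]=-\II_n(e_n)+\II_n(Y_n)+\II_n(\EE_n).
\end{equation}
We will use that, for $s\in(0,1]$ and $T>0$,
\begin{equation}\label{eq:reach}
|\{y:s_p(y)\ge s\}|=\b u^{-\g}s^{\g-1},\qquad\int_\R s_p(y)\dd y=\frac\b\g u^{-\g},\qquad\int_{|y-x|>T}s_p(y)\dd y\le C(uT)^{-\g/(1-\g)}.
\end{equation}

\begin{lemma}[Boundary term]\label{lem:bdry}
If $\g\ge1/2$, then $n^{-1/2}\big(\II_n(e_n)+\tau n^{2-1/\g}\big)\to0$ in probability.
\end{lemma}
\begin{proof}
Put $\lambda:=(1-\g)/\g\le1$ and $d:=x\w(n-x)$. By~\eqref{eq:reach}, $|e_n(p)|^\lambda\le C(u^{\g-1}\w(ud)^{-1})$. Hence
\[\E\Big[\Big(\sum_{P\in\PP_n}|e_n(P)|\Big)^\lambda\Big]\le\int_{W_n}|e_n(p)|^\lambda\dd p\le C(1+\log n)^2,\]
so the sum in $\II_n(e_n)$ is negligible. If $\g=1/2$, then $\lambda=1$ and the integral is negligible too.
If $\g>1/2$, write $\int_{W_n}e_n(p)\dd p=2\int_0^\infty(y\w n)\phi(y)\dd y$ with
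\[\phi(y):=\int_0^1h(s_o(u^\g y))\dd u=\frac{y^{-1/\g}}\g\int_0^yh(s_o(t))\,t^{1/\g-1}\dd t.\]
Extending the last integral to $(0,\infty)$ changes $\phi(y)$ by at most $C(y^{-1/\g}\w y^{-1/(1-\g)})$, which is integrable against $y\dd y$.
Since $\int_0^\infty(y\w n)y^{-1/\g}\dd y=\frac{\g^2}{(2\g-1)(1-\g)}n^{2-1/\g}$, we get $\int_{W_n}e_n(p)\dd p=\tau n^{2-1/\g}+O(1)$.
\end{proof}

For the other terms we use the classical method of stochastic exponentials, see~\cite[Chapter VIII]{js}.

\begin{lemma}[Convergence criterion]\label{lem:mart}
Let $\xi_n$ be real, predictable and integrable, and let $\theta\in\R$.
If $\int_{W_n}g(\theta\xi_n(p))\dd p$ converges in probability to a constant $\Psi$, then $\E[e^{i\theta\II_n(\xi_n)}]\to e^\Psi$.
\end{lemma}
\begin{proof}
For $t\in[0,1]$, put $\Gamma_t:=\int_{W_n}g(\theta\xi_n)\one\{u\le t\}\dd p$ and $Z_t:=\exp\big(i\theta\II_n(\xi_n\one\{u\le t\})-\Gamma_t\big)$.
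Then $Z_t=1+\II_n\big(Z_{u-}(e^{i\theta\xi_n}-1)\one\{u\le t\}\big)$ and $|Z_t|=e^{-\operatorname{Re}\Gamma_t}\le e^{2n}$.
So $Z$ is a martingale, and $|Z|$ is continuous and nondecreasing.
Let $t_*$ be the first time at which $|Z|$ equals $e^{1-\operatorname{Re}\Psi}$, or $t_*:=1$ if there is none.
Then $\E[Z_{t_*}]=1$ and $\P(t_*<1)\to0$.
Hence $Z_{t_*}-e^{i\theta\II_n(\xi_n)-\Psi}$ is uniformly bounded and tends to zero in probability. Taking expectations gives the claim.
\end{proof}

\subsection{Normal limits on the scale $\sqrt n$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:sec}(a)]
Put $\xi_n:=m_n$ if $\g<1/2$, and $\xi_n:=Y_n+\EE_n$ if $1/2\le\g<2/3$.
In the second case $2-1/\g<1/2$. By~\eqref{eq:dec} and Lemma~\ref{lem:bdry}, it therefore suffices in both cases to study $\II_n(\xi_n)$.

\medskip\noindent\textbf{Moments.}
We claim that $\E[\xi_n(p)^2]$ is bounded by an integrable function of $u$ alone.
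For $\g<1/2$, this follows from~\eqref{eq:mom}.
Otherwise, $\zeta<1/2$ in Proposition~\ref{pr:cost}, and it remains to bound $Y_n$.
By~\eqref{eq:reach}, $|Y_n(p)|\le Cu^{-\g}$ and $\P(s_{\PP_n^{<u}}(y)\ge s)\le C(u/s)^{1-\g}$. Hence
\[\E|Y_n(p)|\le C\int_0^1u^{-\g}s^{\g-1}\big(1\w(u/s)^{1-\g}\big)\dd s\le C\La u^{1-2\g}.\]
Thus $\E[Y_n(p)^2]\le C\La u^{1-3\g}$, which is integrable for $\g<2/3$.

\medskip\noindent\textbf{Convergence.}
As in~\cite{hst,hj}, the add-one cost stabilizes by monotonicity.
Indeed, $p$ has finitely many neighbors. Once an interval $J$ contains their locations, the link $L$ of $p$ is fixed, and the ranks $\rk_j(L,G(\PP\cap(J\times(0,1])))$ are nonincreasing in $J$.
By Lemma~\ref{lem:top}(c), the change in $\b_q$ caused by $p$ has an almost sure limit $\delta(p)$ as $J\uparrow\R$. By~\eqref{eq:mom}, the convergence also holds in $L^2$.

Let $m(p):=\E[\delta(p)\mid\PP^{<u}]$. Put $\xi:=m$ if $\g<1/2$, and $\xi:=m-\k u^{-\g}$ otherwise.
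For fixed $t\in(0,1)$ and $u$ we have $e_n(tn,u)\to0$, so by stationarity $\xi_n(tn,u)-\xi(tn,u)\to0$ in $L^2$.
The moment bound and dominated convergence give
\[\sigma^2:=\int_0^1\E[\xi(0,u)^2]\dd u<\infty,\qquad\frac1n\int_{W_n}\E[(\xi_n(p)-\xi(p))^2]\dd p\to0.\]
In particular, $n^{-1}\Var(\II_n(\xi_n))\to\sigma^2$ by~\eqref{eq:iso}.
Since $|g(z)-g(z')|\le|z-z'|(|z|+|z'|)$ and $g(z)\sim-z^2/2$ as $z\to0$,
\[\E\Big|\int_{W_n}g\big(\theta\xi_n(p)/\sqrt n\big)\dd p+\frac{\theta^2}{2n}\int_{W_n}\xi(p)^2\dd p\Big|\to0.\]
By the ergodic theorem, $n^{-1}\int_{W_n}\xi(p)^2\dd p\to\sigma^2$. Lemma~\ref{lem:mart} now gives $\II_n(\xi_n)/\sqrt n\Rightarrow\sigma\mathcal N$.

\medskip\noindent\textbf{Positivity.}
It suffices to show that $m(p)$ is not almost surely constant when $u$ is close to $1$.
Let $E_0$ be the event that $p$ has no older neighbor.
For $q=0$, let $E_1$ be the event that it has exactly one.
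For $q\ge1$, let $E_1$ be the event that $p$ is the youngest vertex of an octahedral $q$-sphere and has no older neighbor outside it.
Both events depend only on $\PP^{<u}$ and have positive probability, by Lemma~\ref{lem:oct} and scaling.

Let $N:=|\PP\cap M(p)|$. If $N=0$, then Lemma~\ref{lem:top}(c) gives $\delta(p)=\one\{q=0\}$ on $E_0$ and $\delta(p)=\one\{q\ge1\}$ on $E_1$.
Here we use that, for $q\ge1$, the link of $p$ on $E_1$ is a $(q-1)$-sphere that is coned off by the vertex opposite to $p$.
On both events, $|\delta(p)|\le(2q+2+N)^{q+1}$.
The variable $N$ is independent of $\PP^{<u}$ and Poisson with a mean that vanishes as $u\uparrow1$.
So, for $u$ close to $1$, we have $m(p)<1/3$ on one of the two events and $m(p)>2/3$ on the other.
\end{proof}

\subsection{Pairs of hubs}

\begin{proof}[Proof of Theorem~\ref{thm:sec}(b) and (c)]
Put $a_n:=\sqrt{n\log n}$ if $\g=2/3$, and $a_n:=n^{\g/(2-\g)}$ if $\g>2/3$.
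Using the first part of~\eqref{eq:iso} for $u\le1/n$ and the second for $u>1/n$, we get
\[\E|\II_n(\EE_n)|\le Cn^\zeta+C\Big(n\int_{1/n}^1u^{-2\zeta}\dd u\Big)^{1/2}=o(a_n).\]
By~\eqref{eq:dec} and Lemmas~\ref{lem:bdry} and~\ref{lem:mart}, it remains to find the limit in probability of
\[\Gamma_n:=\int_{W_n}g(\theta Y_n(p)/a_n)\dd p.\]
Note that for $\g=2/3$ the shift $\tau\sqrt n$ is $o(a_n)$. In the rest of the proof, constants may depend on $\theta$.

Put $u_n:=a_n^{-1/\g}$ and $\rho_n(u):=(u_n/u)^\g\w(u_n/u)^{2\g}$, and let $\nu_n(\mathrm dp):=\rho_n(u)u^{1-\g}\dd p$ on $W_n$.
The number $nu_n^{2-\g}$ equals $1$ if $\g>2/3$ and $1/\log n$ if $\g=2/3$. In both cases,
\[\nu_n(W_n)=nu_n^{2-\g}\int_0^{1/u_n}(t^{1-2\g}\w t^{1-3\g})\dd t=O(1).\]
Moreover, for every $\e>0$,
\begin{equation}\label{eq:bulk}
\nu_n\big(\{u>\e\}\cup\{u^\g(x\w(n-x))<1/\e\}\big)\to0.
\end{equation}
Indeed, $\nu_n(u>\e)=O(n/a_n^2)$ and $\nu_n(u\le1/n)=O(n^{2\g-1}/a_n)$ both tend to zero. For $u>1/n$, the second condition confines $x$ to a set of length $O(n^\g)=o(n)$.

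By~\eqref{eq:reach}, for $p'=(x',u')$,
\begin{equation}\label{eq:over}
\int_\R\int_\R s_p(y)\w s_{p'}(y)\dd y\dd x=\b^2(uu')^{-\g}\int_0^1s^{2\g-2}\dd s=C(uu')^{-\g}.
\end{equation}
Hence $w(r):=\int_\R s_o(y)\w s_r(y)\dd y$ is bounded and integrable on $\T$. So is $\psi$, because $|\psi|\le Cw$.

\medskip\noindent\textbf{Step 1: reduction to pairs.}
Let $\Pi_p$ be the image of $\PP_n^{<u}$ under $(y,v)\mapsto(u^\g(y-x),v/u)$.
This is a Poisson process of intensity $u^{1-\g}$ on $J_p\times(0,1)$, where $J_p:=[-u^\g x,u^\g(n-x)]$.
A change of variables shows that $g(\theta Y_n(p)/a_n)=F_p(\Pi_p)$, where
\[F_p(\vp):=g\Big(-\theta(u_n/u)^\g\int_{J_p}h\big(s_o(y)\w s_\vp(y)\big)\dd y\Big).\]
The integral is bounded uniformly in $\vp$, and it changes by at most $Cw(r)$ when a point $r$ is added.
Since $|g'(z)|\le2\w|z|$,
\begin{equation}\label{eq:lip}
F_p(\emptyset)=0,\qquad|F_p(\vp\cup\{r\})-F_p(\vp)|\le C\rho_n(u)w(r).
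\end{equation}
Let $B\subseteq\T$ have finite area. The difference $F_p(\vp)-\sum_{r\in\vp}F_p(\{r\})$ vanishes if $|\vp|\le1$.
We remove from $\Pi_p$ the points outside $B$, and also those in $B$ if there are at least two of them. By~\eqref{eq:lip} and the Mecke formula,
\[\E\Big|F_p(\Pi_p)-\sum_{r\in\Pi_p}F_p(\{r\})\Big|\le C\rho_n(u)u^{1-\g}\Big(\int_{\T\setminus B}w(r)\dd r+u^{1-\g}|B|\Big).\]
We integrate over $p$, let $n\to\infty$ using~\eqref{eq:bulk}, and then let $B\uparrow\T$. This gives $\E|\Gamma_n-X_n|\to0$, where
\[X_n:=\int_{W_n}\sum_{r\in\Pi_p}F_p(\{r\})\dd p.\]

\medskip\noindent\textbf{Step 2: concentration.}
We have $X_n=\sum_{P\in\PP_n}\chi_n(P)$ for the deterministic function
\[\chi_n(p'):=\int_{W_n}\one\{u>u'\}\,g\Big(-\frac\theta{a_n}\int_0^nh\big(s_p(y)\w s_{p'}(y)\big)\dd y\Big)\dd p.\]
By~\eqref{eq:lip}, the integrand has modulus at most $C\rho_n(u)u^\g\int_\R s_p\w s_{p'}\dd y$. Hence~\eqref{eq:over} yields
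\[\int_{W_n}|\chi_n(p')|\dd p'\le C\nu_n(W_n)=O(1),\qquad|\chi_n(p')|\le C(u')^{-\g}\int_0^1\rho_n(u)\dd u\le Cu_n(u')^{-\g}.\]
If $|\chi_n(p')|>\e$, then $u'\le(Cu_n/\e)^{1/\g}$. So the integral of $|\chi_n|$ over $\{|\chi_n|>\e\}$ is $O(nu_n^{1/\g})$, which tends to zero because $1/\g>2-\g$.
We apply the first part of~\eqref{eq:iso} on this set and the second on its complement, and obtain $\E|X_n-\E[X_n]|\le o(1)+C\sqrt\e$.
Thus $\E|X_n-\E[X_n]|\to0$.

\medskip\noindent\textbf{Step 3: the mean.}
We have $\E[X_n]=\int_{W_n}u^{1-\g}\int_{J_p\times(0,1)}F_p(\{r\})\dd r\dd p$.
Replacing $J_p$ by $\R$, both here and in $F_p$, causes an error of at most
\[C\int_{W_n}\int_\T\int_\R\big(s_o(y)\w s_r(y)\big)\one\{y\notin J_p\text{ or }r\notin J_p\times(0,1]\}\dd y\dd r\;\nu_n(\mathrm dp).\]
This tends to zero by~\eqref{eq:bulk} and the integrability of $w$. Substituting $u=u_nt$, we arrive at
\[\E[X_n]=nu_n^{2-\g}\int_0^{1/u_n}\int_\T g\big(\theta t^{-\g}\psi(r)\big)\dd r\;t^{1-\g}\dd t+o(1).\]
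For $\g>2/3$, this converges to the exponent $\Psi(\theta)$ in part (c). Since $\Psi(c\theta)=c^{2/\g-1}\Psi(\theta)$ for $c>0$, the limit is stable of index $2/\g-1$.
For $\g=2/3$, the integrand of the outer integral is $t^{-1}\big(-\frac{\theta^2}2\int_\T\psi^2\dd r+o(1)\big)$ as $t\to\infty$. As $\log(1/u_n)\sim\frac34\log n$, we obtain the variance in part (b).

Both limits are nondegenerate unless $\psi=0$ almost everywhere. But $\psi$ is continuous, and for $0\le y\le\b$,
\[\psi((y,1))=-2\int_{y/2}^\infty h(s_o(t))\dd t=-\k+yh(1)=-\k-yb(0).\]
Since $b(0)>0$, the function $\psi$ does not vanish identically.
\end{proof}

\subsection{Single hubs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Put $c_n:=\sqrt{n\log n}$ if $\g=1/2$, and $c_n:=n^\g$ if $\g>1/2$. We have
\[\b_{n,q}-\E[\b_{n,q}]=\k\,\II_n(u^{-\g})+(R_n-\E[R_n]).\]
Both $2-1/\g$ and $\g/(2-\g)$ are smaller than $\g$, so Theorem~\ref{thm:sec} shows that $(R_n-\E[R_n])/c_n\to0$ in probability. Moreover,
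\[\E\big[e^{i\theta\II_n(u^{-\g})/c_n}\big]=\exp\Big(nc_n^{-1/\g}\int_0^{c_n^{1/\g}}g(\theta t^{-\g})\dd t\Big).\]
This tends to $e^{-\theta^2/2}$ if $\g=1/2$, and to $\E[e^{i\theta\mathcal S}]$ if $\g>1/2$.
The joint convergence follows since $\II_n(u^{-\g})$ does not depend on $q$.
\end{proof}

\section{Proof of Proposition~\ref{pr:cost} -- the conditional add-one cost}\label{sec:cost}

We use the notation $\La$ and $\YY[I]$ from Section~\ref{sec:prof}, where $u$ is now the mark of $p$.
First, we compute the expected Betti number in the presence of finitely many given old vertices.

\begin{lemma}[Only the largest reach matters]\label{lem:max}
Let $\eta$ be a deterministic set of $k\ge0$ points with marks at most $u$, and let $J$ be a compact interval with $|J|\ge1$. Then
\[\Big|\E\big[\b_q(G(\eta\cup\YY[J]))\big]-\int_Jb(s_\eta(y))\dd y\Big|\le C(k+\La)^{q+2}\big(|J|^{1/2}+|J|u^{1-\g}\big).\]
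\end{lemma}
\begin{proof}
Divide $J$ into $\lceil|J|^{1/2}\rceil$ intervals $I$ of equal length $\ell\le|J|^{1/2}$.
By~\eqref{eq:sep} and Lemma~\ref{lem:top}(b), the expectation differs from $\sum_I\E[\b_q(G(\eta\cup\YY[I]))]$ by at most $C(k+\La)^{q+1}|J|^{1/2}$.
Put $\omega_I:=\sum_{r\in\eta}(\max_Is_r-\min_Is_r)$. Each $s_r$ is unimodal with values in $[0,1]$, so $\sum_I\omega_I\le2k$.

Fix $I=[z,z+\ell]$. The \emph{frozen graph} on $\eta\cup\YY[I]$ has the original edges between young points, all edges within $\eta$, and an edge between $r\in\eta$ and a young point $(y,v)$ whenever $v\le s_r(z)$.
Let $K$ be its clique complex.
If $r_*\in\eta$ maximizes $s_r(z)$, then the link of any other $r\in\eta$ is a cone with apex $r_*$.
Removing these vertices one at a time, Lemma~\ref{lem:top}(c) gives $\b_q(K)=\b_q(G^{s_\eta(z)}(\YY[I]))$ if $k\ge1$. If $k=0$, the two numbers differ by at most one.
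By~\eqref{eq:rate} and the Lipschitz property of $b$,
\begin{equation}\label{eq:froz}
\Big|\E[\b_q(K)]-\int_Ib(s_\eta(y))\dd y\Big|\le C(\La^{q+1}+\ell u^{1-\g}+\ell\omega_I).
\end{equation}

It remains to compare $K$ with $G(\eta\cup\YY[I])$.
Put $A:=2^{1/(1-\g)}$. We call $P=(y,v)\in\YY[I]$ \emph{good} if
\[\operatorname{dist}(y,\{z,z+\ell\})>A\b/v,\qquad v>Au,\qquad v\notin[\min\nolimits_Is_r,\max\nolimits_Is_r]\ \text{ for all }r\in\eta.\]
The first condition forces $y\in I$.
We claim that the two complexes have the same simplices with youngest vertex $P$ if $P$ is good.
In both graphs, $r\in\eta$ is adjacent to $P$ if and only if $v<\min_Is_r$, so $P$ has the same older neighbors.
It thus suffices to show that two such neighbors $r,r'$ with $r\in\eta$ are adjacent in both graphs.
Write $r'=(y',v')$, so that $v'<v<\min_Is_r$.
This gives adjacency in the frozen graph, and also in the original graph if $r'$ is young and $y'\in I$.

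In the remaining cases, both $r$ and $r'$ have marks at most $v/A$.
For points of $\eta$, this holds as $v>Au$.
For young $r'$ with $y'\notin I$, it follows from $A\b/v<|y-y'|\le\frac\b2(v')^{-\g}v^{\g-1}$.
Let $v_1\le v_2\le v/A$ be the two marks. Since both points are adjacent to $P$, their distance is at most
\[\b v_1^{-\g}v^{\g-1}\le\b v_1^{-\g}(Av_2)^{\g-1}=\tfrac\b2v_1^{-\g}v_2^{\g-1}.\]
This proves the claim.

The points of $\YY[I]$ that are not good lie in a deterministic set of area at most $4A\b\La+A\ell u+\ell\omega_I$, and at most $(k+1)^{q+2}$ relevant simplices lie within $\eta$.
By Lemma~\ref{lem:top}(a) and~\eqref{eq:count},
\[\E\big|\b_q(G(\eta\cup\YY[I]))-\b_q(K)\big|\le C(k+1)^{q+1}(k+\La+\ell u+\ell\omega_I).\]
Adding this to~\eqref{eq:froz} and summing over $I$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cost}]
Put $T:=u^{-(1-\g+\g^2)}\in[1,1/u]$ and $J=[z_0,z_1]:=[x-T,x+T]\cap[0,n]$. This choice and~\eqref{eq:reach} give
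\begin{equation}\label{eq:T}
Tu^{1-\g}=u^{-\g^2},\qquad\int_{|y-x|>T}s_p(y)\dd y\le Cu^{-\g^2}.
\end{equation}
Let
\[\eta:=\big\{(y,v)\in\PP_n^{<u}:|y-x|\le(1+\b)v^{-\g}u^{\g-1}\big\}.\]
Its size $k$ is dominated by a Poisson variable with mean $2(1+\b)/(1-\g)$.
All points of $\{p\}\cup M(p)\cup\YY[J]$ have mark at least $u$ and are located within $(1+\b/2)/u$ of $x$.
Since $1/u\le v^{-\g}u^{\g-1}$ for $v<u$, all their neighbors in $\PP_n^{<u}$ belong to $\eta$.
For the same reason, $s_r\le u$ on $J$ for all $r\in\PP_n^{<u}\setminus\eta$.

We now condition on $\PP^{<u}$, which fixes $\eta$ and does not affect the young points.
All expectations below are conditional. We call an error \emph{admissible} if its modulus has expectation at most
\[C(k+\La)^{q+3}(T^{1/2}+u^{-\g^2}).\]

\medskip\noindent\textbf{Step 1: localization.}
Put $Q:=\YY[z_0]\cup\YY[z_1]$, $V:=\eta\cup(\YY[J]\cap W_n)$ and $V':=\PP_n\setminus(\YY[J]\setminus Q)$.
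The points of $V\setminus V'$ are young and have their shadows inside $J$, so all their neighbors in $\PP_n$ lie in $V$.
Hence $G(\PP_n)=G(V)\cup G(V')$, and $V\cap V'\subseteq\eta\cup Q$.

A simplex of $G(\PP_n\cup\{p\})$ that is not in $G(V\cup\{p\})\cup G(V')$ contains $p$ and a vertex of $\PP_n\setminus V$.
This vertex is young and its shadow misses $J$.
So the youngest vertex of the simplex lies in $M(p)$ and is located in $[0,n]\setminus J$, at distance more than $T$ from $x$. Its neighbors in $\PP_n^{<u}$ belong to $\eta$.
By~\eqref{eq:count} and~\eqref{eq:T}, the number of such relevant simplices is admissible.
We apply Lemma~\ref{lem:top}(b) to $G(V)\cup G(V')$ and to $G(V\cup\{p\})\cup G(V')$ and subtract. The term $\b_q(G(V'))$ cancels, so that up to an admissible error,
\[m_n(p)=\E\big[\b_q(G(V\cup\{p\}))-\b_q(G(V))\big].\]

\medskip\noindent\textbf{Step 2: removing the window.}
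We replace $V$ by $\eta\cup\YY[J]$ in both terms.
Each new simplex contains a young vertex located outside $J$.
Its youngest vertex therefore belongs to $Q$, or is an endpoint of an edge between young points that passes over $z_0$ or $z_1$.
The expected number of such edges is at most
\[2\int_u^1\int_{v'}^1\big(\tfrac\b2(v')^{-\g}v^{\g-1}\big)^2\dd v\dd v'\le C\La^2u^{1-2\g}\le C\La^2u^{-\g^2},\]
where we used $(v/v')^{2\g-1}\le u^{1-2\g}$ for $\g\ge1/2$.
By the Mecke formula, as in~\eqref{eq:count}, the expected number of new relevant simplices is at most $C(k+2)^{q+1}\La^2u^{-\g^2}$. So the replacement causes an admissible error.

\medskip\noindent\textbf{Step 3: evaluation.}
We apply Lemma~\ref{lem:max} to $\eta\cup\{p\}$ and to $\eta$. By~\eqref{eq:T}, up to an admissible error, $m_n(p)$ equals
\[\int_J\big(b(s_p\vee s_\eta)-b(s_\eta)\big)\dd y=\int_J\big(h(s_p)-h(s_p\w s_\eta)\big)\dd y.\]
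Replacing $s_\eta$ by $s_{\PP_n^{<u}}$ costs at most $Cu|J|\le C$. Replacing $J$ by $[0,n]$ then costs at most $Cu^{-\g^2}$, by~\eqref{eq:T}.
Since $\int_\R h(s_p)\dd y=\k u^{-\g}$, the resulting expression is $\k u^{-\g}-e_n(p)+Y_n(p)$.

Thus $|\EE_n(p)|\le C(k+\La)^{q+3}(T^{1/2}+u^{-\g^2})$. All moments of $k$ are bounded, so the assertion holds for every $\zeta>\max\{(1-\g+\g^2)/2,\g^2\}$.
It remains to note that $(1-\g+\g^2)/2<1/2$ and $\g^2<\g/(2-\g)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sign} -- sign of the hub coefficient}\label{sec:sign}

Let $K_n:=G(\PP_n)$, and let $L_n^s$ be its subcomplex on the points with mark at most $s$. By Lemma~\ref{lem:top}(c),
\begin{equation}\label{eq:h}
h_q(s)=\lim_{n\to\infty}n^{-1}\E\big[\nul_{q-1}(L_n^s,K_n)-\rk_q(L_n^s,K_n)\big].
\end{equation}
The first term counts the holes that a hub creates, and the second those that it fills.
By scaling, $L_n^s$ is distributed as $K_{sn}$, so that
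\begin{equation}\label{eq:scal}
n^{-1}\E[\b_j(L_n^s)]\to s\,b_j(0)\qquad\text{for all }j\ge0.
\end{equation}

\begin{proof}[Proof of parts (a) and (d)]
By~\eqref{eq:h}, $h_0\le0$. Since $h_0(1)=-b_0(0)<0$, part (a) follows from~\eqref{eq:kappa}.
Continuity follows from~\eqref{eq:kappa}, Proposition~\ref{pr:prof} and dominated convergence. Together with (b) and (c), it gives a zero of $\k_1$.
\end{proof}

For part (b), the point is that a hub can create a $q$-dimensional hole in a component with $2q+1$ vertices, whereas it can fill one only in a component with at least $2q+2$ vertices.
We add vertices in the order of their age and examine their links, as Siu, Samorodnitsky, Yu and He~\cite{siu} do for preferential attachment complexes.

\begin{proof}[Proof of part (b)]
Take an octahedral $q$-sphere from Lemma~\ref{lem:oct} and delete the vertex opposite to the youngest one.
We obtain a cone over a $(q-1)$-sphere, with $2q+1$ vertices, whose apex is the youngest vertex.
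Choose $s_1<s_2$ strictly between the mark of the apex and the other marks.
For $s\in[s_1,s_2]$, each component of $K_n$ that is a translate of a small perturbation of this configuration contributes one to $\nul_{q-1}(L_n^s,K_n)$.
As $\b$ varies, we keep the marks and scale the relative locations in proportion to $\b$.
The allowed positions of the $2q$ vertices other than the apex then have volume proportional to $\b^{2q}$, and the neighborhood of the configuration has area $O(\b)$.
By the Mecke formula, these components have intensity at least $c\b^{2q}$ for $\b\le1$, where $c>0$ does not depend on $\b$.
By~\eqref{eq:h} and~\eqref{eq:scal}, $h_q(s)\ge c\b^{2q}\one\{s_1\le s\le s_2\}-sb_q(0)$. Hence, for some $c'>0$ independent of $\b$,
\[\k_q/\b\ge c'\b^{2q}-b_q(0)/\g.\]

It remains to show that $b_q(0)=o(\b^{2q})$ as $\b\downarrow0$.
Build $K_n$ by adding the vertices from the oldest to the youngest.
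By Lemma~\ref{lem:top}(c), a vertex $P$ increases $\b_q$ by at most $\nul_{q-1}(L,K)\le\dim\widetilde H_{q-1}(L)\le\dego(P)^q$, where $K$ is the current complex and $L$ is the link of $P$.
A clique complex with $\widetilde H_{q-1}\ne0$ has at least $2q$ vertices~\cite{kahle}. Also, the nullity is zero if $L$ is a union of components of $K$.
By the Mecke formula and scaling, we get
\[b_q(0)\le\E[D^q\one\{D>2q\}]+(2q)^q\,\P(D=2q)\,\P(E\mid D=2q).\]
Here $D:=\dego(o)$, and $E$ is the event that some neighbor of $o$ in $\PP$ is adjacent to a point of $\PP$ that is not a neighbor of $o$.
The first term is $O(\b^{2q+1})$, and $\P(D=2q)=O(\b^{2q})$.
Given $D=2q$, the marks $V_1,\dots,V_{2q}$ of the neighbors are independent with density $(1-\g)v^{-\g}$, which does not involve $\b$.
Therefore
\[\P(E\mid D=2q)\le\E\Big[1\w\b\sum_{i\le2q}\Big(\frac1{1-\g}+\frac{V_i^{-\g}}\g\Big)\Big]\to0\qquad\text{as }\b\downarrow0.\qedhere\]
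\end{proof}

For part (c), we show that a dense network has many more loops than components.

\begin{proof}[Proof of part (c)]
By~\eqref{eq:h} and~\eqref{eq:scal}, $h_1(s)\le sb_0(0)$. Since $h_1(1)=-b_1(0)$, formula~\eqref{eq:kappa} gives
\[\k_1/\b\le\tfrac{1-\g}\g\,b_0(0)-b_1(0).\]
The oldest vertex of a component has no older neighbor, so $b_0(0)\le e^{-\b/(1-\g)}$.

Call an edge \emph{special} if both its endpoints have marks above $1/2$, it lies in no triangle, and it lies in a $4$-cycle whose other two vertices have marks below $1/2$.
Choose one such cycle for each special edge.
Each chosen cycle contains exactly one special edge, and no boundary of a triangle contains any. So the cycles are independent in $H_1$, and $b_1(0)$ is at least the intensity of special edges.

Fix $v_0$ with $v_0^{1-\g}<1/2$, and put $p_\pm:=(\pm\b/8,1)$ and $r_\pm:=(\pm\frac\b2v_0^{-\g},v_0)$.
Then $p_-,p_+,r_+,r_-$ form a $4$-cycle, and $r_\pm$ is not adjacent to $p_\mp$. All these inequalities are strict.
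The set of common neighbors of $p_-$ and $p_+$ in $\T$ has area $\int_0^1(\b v^{-\g}-\b/4)\dd v=\b/(1-\g)-\b/4$.
All lengths and areas here are proportional to $\b$.
Hence there is $\e>0$, independent of $\b$, with the following property.
If each of the four points varies in a suitable box of size $\e\b\times\e$, then the adjacencies persist, no mark crosses $1/2$, and the set of common neighbors has area at most $\b/(1-\g)-\b/8$.
In particular, this set misses the boxes of $r_+$ and $r_-$.
The edge $p_-p_+$ is special if that set contains no Poisson point while both of these boxes do.
Allowing translations of the configuration, the Mecke formula gives
\[b_1(0)\ge\e^3\b\,\big(1-e^{-\e^2\b}\big)^2\,e^{\b/8}\,e^{-\b/(1-\g)}.\]
Thus $b_1(0)/b_0(0)\to\infty$ as $\b\to\infty$, and $\k_1<0$ for large $\b$.
\end{proof}

\section{Conclusion and outlook}\label{sec:conc}

We have found a nondegenerate limit law for each Betti number of the ADRCM and all values of $\b$ and $\g$.
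For $\g>1/2$, the $1/\g$-stable limit conjectured in~\cite{hj} holds if and only if $\k_q\ne0$, and this condition does fail for some parameters.
For hypothesis tests, the skewness cannot be fixed at $-1$: for the first Betti number it is $+1$ in sparse networks and $-1$ in dense ones.

Two questions about $\k_q$ remain open.
We have shown that, for fixed $\g$, the zeros of $\b\mapsto\k_1$ form a nonempty compact subset of $(0,\infty)$, but not that there are only finitely many.
We also do not know whether $\k_q$ changes sign for $q\ge2$.
Finally, like~\cite{hj}, we have worked on the line with a deterministic connection rule.
The logarithmic cuts use the first assumption and Lemma~\ref{lem:max} uses both, so other versions of the model would need further arguments.

\end{document}
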